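\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\eps}{\epsilon}

\title{Long-Time Dynamics of mKdV Solitary Waves with a Variable Coefficient: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\p_tu=-\p_x(\p_x^2u+f(u)-b(t,x)u)$ with a slowly varying coefficient $b$, and give a short proof of a theorem of Dejak and Jonsson. The theorem says that a solution starting near a stable solitary wave stays $H^1$-close, for a long time, to a solitary wave whose centre and speed obey explicit differential equations. We define the speed by the momentum of the solution, so that only the centre has to be modulated. The dynamics then follow from two balance laws and one identity for odd test functions. The proof uses no spectral theory, and it covers all the nonlinearities and parameter ranges of the original statement.
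\end{abstract}

\section{Introduction}

This paper concerns the motion of a solitary wave under the equation
\begin{equation}\label{bKdV}
\p_tu=-\p_x\left(\p_x^2u+f(u)-b(t,x)u\right),
\end{equation}
known as the bKdV. The real coefficient $b$ models a slowly varying medium. For $b=0$ we have the generalized Korteweg-de Vries equation (GKdV), with its travelling waves $Q_c(x-a-ct)$. The main example below is the modified KdV (mKdV), for which $f(u)=u^3$ and $Q_c(y)=\sqrt{2c}\,\operatorname{sech}(\sqrt c\,y)$.

We take the existence of global $H^1$ solutions as a hypothesis. Well-posedness results can be found in Kenig, Ponce and Vega \cite{KPV} for $b=0$, and in \cite{DS} and \cite[Appendix A]{HPZ} for $b\neq0$.

The orbital stability of KdV solitons is due to Benjamin \cite{Be} and Bona \cite{Bo}. Weinstein \cite{We}, Bona, Souganidis and Strauss \cite{BSS}, and Grillakis, Shatah and Strauss \cite{GSS} treated general nonlinearities. Motion in an external potential was analysed for nonlinear Schr\"odinger equations by Bronski and Jerrard \cite{BJ}, by Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}, and by Holmer and Zworski \cite{HZ}.

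For the bKdV, Dejak and Jonsson \cite{DJ} described the motion up to times of order $h^{-1}$, where $h$ bounds $|\p_xb|$. They assume that $\int Q_c$ does not depend on $c$, as is the case for the mKdV. This is the theorem we prove. Without that assumption one has the weaker estimates of Dejak and Sigal \cite{DS} and of Holmer \cite{Ho}; see Mu\~noz \cite{Mu} for a related model. When $f$ is cubic and $b$ is smooth with a single scale, Holmer, Perelman and Zworski \cite{HPZ} treat double solitons with a smaller error, and they point out that the method of \cite{HZ} does the same for one soliton. That refinement needs a corrector for the linearized flow, and we do not pursue it.

The proofs in \cite{DJ,DS,Ho,HPZ,HZ} fix every parameter by an orthogonality condition. They solve a coupled system for the derivatives of the parameters and insert the result in an energy estimate for the fluctuation $\xi$. In our approach the speed $c(t)$ is that of the solitary wave with the same momentum as $u(t)$. This shortens the argument in three ways.
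\begin{enumerate}
\item The equation for $c$ is the momentum balance itself, and the centre solves one scalar equation. There is no system to invert.
\item The energy of $u$ in excess of that of $Q_c$ is a function of $u$ alone, and the GKdV conserves it. Its time derivative is therefore $O(h)$ and contains no derivatives of the parameters. This keeps $u$ near the solitary waves at once, and the sharp bound then comes from a linear Gronwall inequality.
\item The only two test functions needed are odd. One short computation handles both.
\end{enumerate}
The second point also removes a term $\|\xi\|_{H^1}^4$ from the energy estimate of \cite{DJ}. In the preprint version of that paper, this term is absorbed by assuming $\|\xi\|_{H^1}\ll h^{1/2}$, a restriction absent from the statement of the theorem. We need no such restriction.

Several ingredients are borrowed. The orthogonality condition for the centre and the linear correction to the Lyapunov functional come from \cite{DJ}. Comparing energies at equal momentum is the basis of the classical stability theory \cite{Be,Bo,BSS,GSS}. Balance laws are used to control modulation parameters in \cite{HZ} and by Holmer and Malik \cite{HM}. Holmer and Zhang \cite{HZh} measure the speed of a randomly forced KdV soliton by a conserved quantity of the unforced flow, in their case a Lax eigenvalue. Linearizing the energy flux as in Section \ref{S:Lyapunov} is done for cubic $f$ in \cite[Section 2]{HPZ}. The positivity result of Section \ref{S:Positivity} is essentially that of \cite{We,GSS}. We prove it directly, by Jacobi's ground state substitution and the usual compactness argument.

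\section{Setting, Assumptions, Main Result}\label{S:Main}

We write $\ip{\cdot}{\cdot}$ for the $L^2$ pairing and its extension to dual Sobolev spaces, and $\|\cdot\|$ for the norm of $H^1(\R)$. With $F(u):=\int_0^uf$, the energy, momentum and action are
\[
H(u):=\int\tfrac12(\p_xu)^2-F(u)\,dx,\qquad P(u):=\tfrac12\int u^2\,dx,\qquad \Lambda_c:=H+cP .
\]
Equation \eqref{bKdV} reads $\p_tu=\p_x(H'(u)+bu)$. All the hypotheses below are among those of \cite{DJ}.

The nonlinearity is $C^3$, with $f(0)=f'(0)=0$. The coefficient $b$ is twice differentiable and, for some $\eps_a,\eps_x,\eps_t\in(0,1]$,
\begin{equation}\label{b}
|\p_t^n\p_x^mb|\le\eps_a\eps_t^n\eps_x^m\qquad(n\le1,\ n+m\le2).
\end{equation}
We put $h:=\eps_a\eps_x$ and $b':=\p_xb$. The solution $u$ belongs to $C([0,\infty),H^1)$, and hence to $C^1([0,\infty),H^{-2})$. It obeys the balance laws
\begin{align}
\ddt P(u)&=\tfrac12\int b'u^2\,dx,\label{P}\\
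\ddt H(u)&=\int b'\left(\tfrac32(\p_xu)^2+F(u)-uf(u)\right)+b''u\,\p_xu\,dx.\label{H}
\end{align}
For smooth solutions these follow by integrating by parts. For $H^1$ solutions they are assumed in \cite{DJ}, where \eqref{H} appears as the difference of two identities.

For $c$ in an interval $I_0\subset(0,\infty)$, the equation $\Lambda_c'(Q)=-Q''+cQ-f(Q)=0$ is assumed to have a positive, even, decaying solution $Q_c$. This solution is unique and decays exponentially, and $Q_c'(y)<0$ for $y>0$; see \cite{BL}. Let $\delta(c):=P(Q_c)$. We fix a compact interval $I\subset I_0$ on which
\begin{equation}\label{hyp}
\delta'(c)>0\qquad\text{and}\qquad\int\p_cQ_c\,dy=0 .
\end{equation}
For the mKdV, $\delta(c)=2\sqrt c$ and $\int Q_c=\sqrt2\,\pi$, so any compact interval in $(0,\infty)$ will do.

We usually drop the subscript $c$, and we let $L:=\Lambda_c''(Q)=-\p_y^2+c-f'(Q)$. For some $\sigma>0$, the map $c\mapsto\cosh(\sigma y)Q_c$ is $C^2$ from a neighbourhood of $I$ into $H^2$.\footnote{Apply the implicit function theorem in the exponentially weighted spaces of even functions. There $L$ is a compact perturbation of the isomorphism $c-\p_y^2$. It is injective because, by constancy of the Wronskian, every decaying solution of $Lw=0$ is a multiple of the odd function $Q'$.} By \eqref{hyp}, the function
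\[
\zeta_c(y):=\int_0^y\p_cQ_c(z)\,dz
\]
decays exponentially. Thus $\zeta_c$ and $yQ_c$ are odd, and both are $C^1$ functions of $c\in I$ with values in $H^2$. Differentiating the equation for $Q$ and the definition of $\delta$ gives
\begin{equation}\label{L}
LQ'=0,\qquad L\zeta'=-Q,\qquad\ip{Q}{\zeta'}=\delta'(c).
\end{equation}
For $\|\xi\|\le1$, Taylor's formula and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{Taylor}
\Lambda_c'(Q+\xi)=L\xi+O_{L^2}(\|\xi\|^2),\qquad
\Lambda_c(Q+\xi)-\Lambda_c(Q)=\tfrac12\ip{L\xi}{\xi}+O(\|\xi\|^3).
\end{equation}
The constants implied by $O$ and $\lesssim$ always depend only on $f$ and $I$.

\begin{thm}\label{T}
Under the above assumptions there are constants $\eps_*,\tau\in(0,1]$, depending only on $f$ and $I$, with the following property. Suppose that $0<\eps_0\le\eps_*$ and
\[
\inf_{c\in I,\ a\in\R}\|u(0)-Q_c(\cdot-a)\|\le\eps_0,
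\]
and put $\eps:=\eps_0+\eps_x+\eps_t$. Let $0<T\le\tau(\eps_a\eps_x)^{-1}$ be such that $P(u(t))\in\delta(I)$ for $0\le t\le T$. Then there are $C^1$ functions $a:[0,T]\to\R$ and $c:[0,T]\to I$ such that, on $[0,T]$,
\[
\|u(t)-Q_{c(t)}(\cdot-a(t))\|=O(\eps)
\]
and
\[
\dot a=c-b(t,a)+O(\eps^2),\qquad\dot c=b'(t,a)\frac{\delta(c)}{\delta'(c)}+O(h\eps).
\]
\end{thm}

The errors in \cite[Theorem 1]{DJ} are $O(\eps+(h\eps_0)^{1/2})$ for the fluctuation and $O(\eps^2+(h\eps_0)^{1/2}\eps)$ for the two equations. They follow from ours because $h\le\eps$. We do not require $\eps_x$ or $\eps_t$ to be small.

The condition on $P(u(t))$ is the proviso, also made in \cite{DJ}, that the speed lies in $I$. By \eqref{P} we have $|\dot P|\le hP$. So the condition holds automatically if the initial speed is at a fixed distance from the ends of $I$, once $\eps_*$ and $\tau$ are decreased in terms of that distance. For the mKdV this can always be arranged by enlarging $I$. The ends of $I$ are discussed after the proof.

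\begin{proof}[Outline of the Proof and of the Paper]
In Section \ref{S:Modulation} we choose $c$ and $a$, for as long as $u$ is near a solitary wave. Section \ref{S:Parameters} gives their equations, with errors depending on the fluctuation. In Section \ref{S:Lyapunov} we show that the excess energy changes slowly, and in Section \ref{S:Positivity} that it controls the fluctuation. These facts are combined in Section \ref{S:Bound}.
\end{proof}

\section{Modulation of the Centre}\label{S:Modulation}

From now on $u$ and $T$ are as in Theorem \ref{T}. Since $\delta'>0$ on $I$, the equation
\begin{equation}\label{c}
\delta(c(t))=P(u(t))
\end{equation}
defines a $C^1$ function $c:[0,T]\to I$. Given a centre $a$, we pass to the moving frame and write
\[
v(y):=u(t,y+a)=Q_{c(t)}(y)+\xi(y).
\]
Whatever the value of $a$, equation \eqref{c} says that
\begin{equation}\label{mass}
\ip{\xi}{Q}=-\tfrac12\|\xi\|_{L^2}^2 .
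\end{equation}
By \eqref{L} there is an $r_0\in(0,1]$ such that, for all $c\in I$,
\begin{equation}\label{nondeg}
\ip{Q+\xi}{\zeta'}\ge r_0\quad\text{whenever }\|\xi\|\le r_0 .
\end{equation}

\begin{prop}\label{P:Modulation}
Let $0<r\le r_0$, and let $\eps_0$ be small in terms of $r$. Then there are $T_1\in(0,T]$ and $a\in C^1([0,T_1])$ such that $\|\xi(0)\|\lesssim\eps_0$ and
\begin{equation}\label{orth}
\ip{\xi}{\zeta}=0,\qquad\|\xi\|\le r\qquad\text{on }[0,T_1].
\end{equation}
Moreover, either $T_1=T$ or $\|\xi(T_1)\|=r$.
\end{prop}

\begin{proof}
The function $G(t,a):=\ip{u(t,\cdot+a)}{\zeta_{c(t)}}$ is $C^1$, and it equals $\ip{\xi}{\zeta}$ by parity. Where $\|\xi\|\le r_0$, the derivative $\p_tG$ is bounded and $\p_aG=-\ip{v}{\zeta'}\le-r_0$.

Choose $c_0\in I$ and $a_0$ with $\|u(0)-Q_{c_0}(\cdot-a_0)\|\le2\eps_0$. Then \eqref{c} gives $|c(0)-c_0|\lesssim\eps_0$, so that $\|\xi\|\lesssim\eps_0+|a-a_0|$ at $t=0$. Hence $G(0,a_0)=O(\eps_0)$, and $G(0,\cdot)$ has slope at most $-r_0$ on a fixed neighbourhood of $a_0$. It therefore has a zero $a(0)=a_0+O(\eps_0)$, and $\|\xi(0)\|\lesssim\eps_0$.

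The implicit function theorem continues this zero as a $C^1$ function of $t$. While $\|\xi\|\le r$, its derivative $-\p_tG/\p_aG$ is bounded. So the continuation can stop only when $t=T$ or $\|\xi\|=r$.
\end{proof}

\section{Evolution Equations for $a$ and $c$}\label{S:Parameters}

In this section and the next we work on $[0,T_1]$, with the notation
\[
B(y):=b(t,a+y),\qquad\alpha:=\dot a-c+B(0),\qquad E:=\|\xi\|^2+\eps^2 .
\]
Since $h\le\eps_x\le\eps$, both $h\eps_x$ and $h\|\xi\|$ are $O(E)$. By \eqref{b} and the decay of $Q$,
\begin{equation}\label{B}
BQ=B(0)Q+B'(0)\,yQ+O_{H^2}(h\eps_x).
\end{equation}

\begin{prop}\label{P:Parameters}
We have
\begin{gather}
\dot c=b'(t,a)\frac{\delta(c)}{\delta'(c)}+O\left(h\eps_x+h\|\xi\|^2\right),\qquad\alpha=O(E),\label{ac}\\
\ddt\ip{\xi}{yQ}=-\ip{L\xi}{(yQ)'}+O(E).\label{yQ}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{P} and \eqref{c},
\[
\delta'(c)\dot c=B'(0)\delta(c)+\tfrac12\int\left(B'-B'(0)\right)v^2\,dy .
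\]
Here $|B'(y)-B'(0)|\le h\min(\eps_x|y|,2)$ and $v^2\le2Q^2+2\xi^2$. This gives the equation for $c$, and in particular $\dot c=O(h)$.

Let $\theta$ be either $\zeta$ or $yQ$. Since $\theta$ is odd, $\ip{\xi}{\theta}=\ip{v}{\theta}$. In the moving frame, \eqref{bKdV} becomes
\[
\p_tv=\p_y\left[\Lambda_c'(v)+\alpha v+(B-B(0))v\right],
\]
and therefore
\[
\ddt\ip{\xi}{\theta}=-\ip{\Lambda_c'(v)}{\theta'}-\alpha\ip{v}{\theta'}-\ip{(B-B(0))v}{\theta'}+\dot c\ip{v}{\p_c\theta}.
\]
By parity, $\ip{yQ}{\theta'}=\ip{Q}{\p_c\theta}=0$. So the last term is $O(h\|\xi\|)$. The one before it is $O(h\eps_x+h\|\xi\|)$, by \eqref{B} and the bound $|B(y)-B(0)|\le h|y|$. Using \eqref{Taylor} in the first term, we obtain
\begin{equation}\label{odd}
\ddt\ip{\xi}{\theta}=-\ip{L\xi}{\theta'}-\alpha\ip{v}{\theta'}+O(E).
\end{equation}

Take $\theta=\zeta$. The left side vanishes by \eqref{orth}, and $\ip{L\xi}{\zeta'}=-\ip{\xi}{Q}=O(E)$ by \eqref{L} and \eqref{mass}. Hence $\alpha=O(E)$ by \eqref{nondeg}. Taking $\theta=yQ$ now gives \eqref{yQ}.
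\end{proof}

\section{The Excess Energy and the Lyapunov Functional}\label{S:Lyapunov}

Define
\[
\Phi:=H(u)-H(Q_c),\qquad\Gamma:=\Phi+b'(t,a)\ip{\xi}{yQ}.
\]
By \eqref{c} we also have $\Phi=\Lambda_c(Q+\xi)-\Lambda_c(Q)$. For the mKdV, $yQ=2c\zeta$ and so $\Gamma=\Phi$.

\begin{lemma}\label{L:Lyapunov}
We have $\dot\Phi=O(h)$ and $\dot\Gamma=O(hE)$.
\end{lemma}

\begin{proof}
Since $H'(Q)=-cQ$, we have $\ddt H(Q_c)=-c\,\delta'(c)\dot c=-c\ddt P(u)$. The balance laws \eqref{P} and \eqref{H} then give $\dot\Phi=R(v)$, where
\[
R(w):=\int B'\left(\tfrac32(w')^2+\tfrac c2w^2+F(w)-wf(w)\right)+B''ww'\,dy .
\]
Every term contains $B'$ or $B''$. So $R$ and its first two derivatives are $O(h)$ on bounded subsets of $H^1$. In particular, $\dot\Phi=O(h)$.

For $w\in H^2$, integration by parts shows that $R(w)=\ip{\Lambda_c'(w)}{(Bw)'}$. Since $\Lambda_c'(Q)=0$, it follows that
\[
R(Q)=0,\qquad R'(Q)\xi=\ip{L\xi}{(BQ)'} .
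\]
The second formula extends from $\xi\in H^2$ to $\xi\in H^1$ by continuity. Taylor's formula, \eqref{B} and $LQ'=0$ now yield
\[
\dot\Phi=\ip{L\xi}{(BQ)'}+O(h\|\xi\|^2)=b'(t,a)\ip{L\xi}{(yQ)'}+O(hE).
\]
The leading term cancels against \eqref{yQ}, leaving
\[
\dot\Gamma=\ip{\xi}{yQ}\,\ddt b'(t,a)+O(hE).
\]
Finally, $\dot a$ is bounded by \eqref{ac}, so $|\ddt b'(t,a)|\le h\eps_t+h\eps_x|\dot a|\lesssim h\eps$. As $\eps\|\xi\|\le E$, the lemma follows.
\end{proof}

\section{Positivity of the Excess Energy}\label{S:Positivity}

\begin{lemma}\label{L:Hessian}
Let $c\in I$. If $\eta\in H^1$ is orthogonal to $Q$ and $\zeta$, and $\ip{L\eta}{\eta}\le0$, then $\eta=0$.
\end{lemma}

\begin{proof}
The function $Q'$ solves $LQ'=0$ and vanishes only at the origin. We claim that
\begin{equation}\label{Jacobi}
\ip{Lw}{w}\ge\int(Q')^2\left|(w/Q')'\right|^2dy\qquad\text{if }w\in H^1\text{ and }w(0)=0 .
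\end{equation}
For $w\in C_c^\infty(\R\setminus\{0\})$, an integration by parts gives equality. The general case follows by density and Fatou's lemma.

By \eqref{L}, $\ip{L\zeta'}{\zeta'}=-\delta'(c)<0$, so \eqref{Jacobi} forces $\zeta'(0)\neq0$. Choose $s$ such that $w:=\eta-s\zeta'$ vanishes at the origin. Since $\ip{L\zeta'}{\eta}=-\ip{Q}{\eta}=0$,
\[
0\le\ip{Lw}{w}=\ip{L\eta}{\eta}-s^2\delta'(c)\le0 .
\]
Thus $s=0$, and by \eqref{Jacobi} we have $\eta=k_\pm Q'$ on $\pm y>0$ for some constants $k_\pm$. The condition $0=\ip{\eta}{Q}=\frac12(k_--k_+)Q(0)^2$ gives $k_-=k_+$. Then $0=\ip{\eta}{\zeta}=-k_+\delta'(c)$ gives $\eta=0$.
\end{proof}

\begin{prop}\label{P:Positivity}
There is a $\kappa>0$ such that $\Lambda_c(Q+\xi)-\Lambda_c(Q)\ge\kappa\|\xi\|^2$ whenever $c\in I$, $\|\xi\|\le\kappa$, $\ip{\xi}{\zeta}=0$ and \eqref{mass} holds.
\end{prop}

\begin{proof}
Otherwise there are counterexamples $(c_j,\xi_j)$ for $\kappa=1/j$. Along a subsequence, $c_j\to c$ and $\eta_j:=\xi_j/\|\xi_j\|$ converges weakly in $H^1$ to some $\eta$. Let $Q$, $\zeta$ and $L$ correspond to the limit $c$. The two constraints make $\eta$ orthogonal to $Q$ and $\zeta$. By \eqref{Taylor} and the uniform convergence of $Q_{c_j}$ to $Q$,
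\[
\limsup_{j\to\infty}\int(\eta_j')^2+c\eta_j^2\,dy\le\lim_{j\to\infty}\int f'(Q)\eta_j^2\,dy=\int f'(Q)\eta^2\,dy .
\]
The equality holds because $f'(Q)$ decays and $\eta_j\to\eta$ locally uniformly. Weak lower semicontinuity gives $\ip{L\eta}{\eta}\le0$, so $\eta=0$ by Lemma \ref{L:Hessian}. But then the display reads $\min(1,c)\le0$, which is false.
\end{proof}

\section{Control of the Fluctuation}\label{S:Bound}

\begin{proof}[Proof of Theorem \ref{T}]
Apply Proposition \ref{P:Modulation} with $r:=\min(r_0,\kappa)$. By \eqref{Taylor}, $\Phi(0)\lesssim\eps_0^2$. On $[0,T_1]$, Proposition \ref{P:Positivity} and the bound $\dot\Phi=O(h)$ give
\[
\|\xi(t)\|^2\lesssim\Phi(t)\lesssim\eps_0^2+ht\le\eps_*^2+\tau .
\]
We fix $\eps_*$ and $\tau$ so small that this implies $\|\xi(t)\|<r$. Then $T_1=T$.

Next, $\|\xi\|^2\lesssim\Phi=\Gamma+O(\eps\|\xi\|)$, and hence $E\lesssim|\Gamma|+\eps^2$. Since $|\Gamma(0)|\lesssim\eps^2$, the bound $\dot\Gamma=O(hE)$ gives
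\[
E(t)\lesssim\eps^2+h\int_0^tE(s)\,ds .
\]
As $hT\le1$, Gronwall's inequality yields $E\lesssim\eps^2$ on $[0,T]$. This is the bound on the fluctuation. Inserting it in \eqref{ac} gives the equations for $a$ and $c$.
\end{proof}

\begin{rem}[The ends of $I$]
The speed used in \cite{DJ} differs from ours by an amount quadratic in the fluctuation, so theirs could lie in $I$ while ours lies just outside. This causes no loss: for small $\eps$, the proof only needs $\operatorname{dist}(c(t),I)=O(\eps)$. To see this, work on a slightly larger interval and put
\[
\zeta_c(y):=\int_0^y\p_cQ_c\,dz-m(c)\tanh y,\qquad m(c):=\int_0^\infty\p_cQ_c\,dz=O(\operatorname{dist}(c,I)).
\]
This function is still odd and exponentially decaying, and $\ip{Q}{\zeta'}$ is still positive. The term $\ip{L\xi}{\zeta'}$ in \eqref{odd} changes by $O(\eps\|\xi\|)=O(E)$. In Lemma \ref{L:Hessian} one writes $\p_cQ$ in place of $\zeta'$, and the last step becomes $0=-k_+\ip{Q}{\zeta'}$. Nothing else changes.
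\end{rem}

\end{document}
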